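\documentclass[leqno, 12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,float}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ques}[defn]{Question}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\title[A sharp Chern number inequality]{A sharp Chern number inequality for threefolds of general type}
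\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a minimal threefold $X$ of general type with $K_X^3\geq 10^{14}$ satisfies $35\chi(\cO_X)\leq 8K_X^3+131$, and that equality holds for threefolds of arbitrarily large volume. This determines the optimal asymptotic constant in an inequality of J.~A.~Chen and Hacon. We deduce it from a sharp Noether inequality for two-forms, $K_X^3\geq \frac{35}{8}h^{2,0}(X)-12$, valid in the same range.
\end{abstract}

\maketitle

\section{Introduction}

The geography problem asks which numerical invariants occur for minimal varieties of general type. For surfaces, $\chi(\cO)$ is positive and lies between the Noether line and the Bogomolov--Miyaoka--Yau line. A minimal threefold may have terminal singularities, and these enter the Riemann--Roch formula.

\begin{thm}[Kawamata \cite{Ka}, Reid \cite{YPG}]\label{RR}
Let $X$ be a terminal projective threefold whose basket has indices $r_i$, and put $F(X)=\sum_i(r_i-1/r_i)$. Then
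$$24\chi(\cO_X)=c_1(X).c_2(X)+F(X).$$
\end{thm}

Answering a question of Xie, J.-J.~Chen \cite{JJC} proved that $F(X)$ does not increase under a flip. We ask how large $F(X)$ can be, compared with the Chern numbers, when the minimal model program has ended.

Let $X$ be minimal of general type. Then $c_1(X).c_2(X)<0$ by Miyaoka \cite{Mi}, so $\chi(\cO_X)<0$ if $X$ is Gorenstein. In general $F(X)$ can outweigh the first term. J.~A.~Chen and Hacon \cite{CH} proved that
$$\chi(\cO_X)\leq cK_X^3$$
with $c=32\cdot 120^3$, and noted that $c=2502$ works when the volume is large. They also showed that linear growth does occur.

\begin{ques}\label{Qchi}
What is the sharp upper bound for $\chi(\cO_X)$, or equivalently for $c_1(X).c_2(X)+F(X)$, when $K_X^3$ is large?
\end{ques}

Since $\chi(\cO_X)\leq 1+h^{2,0}(X)$, this leads to a question about two-forms. For three-forms, J.~A.~Chen, M.~Chen and C.~Jiang \cite{CCJ} established the sharp Noether inequality $K_X^3\geq\frac43p_g(X)-\frac{10}3$ for large $p_g(X)$. M.~Chen and Z.~Jiang \cite{CJ} proved that a linear inequality of this shape exists for forms of every degree.

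\begin{ques}\label{Qform}
What is the sharp Noether inequality for $h^{2,0}(X)$ when $K_X^3$ is large?
\end{ques}

We answer both questions. If $K_X^3\geq 10^{14}$, then (cf. Theorem \ref{main})
\begin{equation}\label{mainineq}
K_X^3\geq \frac{35}{8}\,h^{2,0}(X)-12\qquad\text{and}\qquad 35\chi(\cO_X)\leq 8K_X^3+131.
\end{equation}
By Theorem \ref{RR}, the second inequality reads
$$192\,c_1(X)^3+35\,c_1(X).c_2(X)+35\,F(X)\leq 3144.$$
For every $k\geq2$ we construct a minimal threefold with $K^3=\frac{35}2k-12$ for which both are equalities (cf. Theorem \ref{example}). So the best asymptotic value of the constant of Chen and Hacon is $8/35$. Every threefold of large volume that attains equality is covered by copies of the Bolza curve $y^2=x^5-x$. We have not optimized the threshold $10^{14}$, but some threshold is needed (cf. Remark \ref{small}).

The proof has two halves. In Section 3 we bound the order to which a two-form can vanish at many very general points. This shows that $h^{2,0}(X)<\frac5{22}K_X^3$ unless $K_X$ contains a large multiple of a pencil. The tools are the differentiation method of Ein, K\"uchle and Lazarsfeld \cite{EKL}, as developed in \cite{HK,AI}, and K\"uchle's argument for multiple point Seshadri constants \cite{Ku}. In Section 4 we treat fibrations over a curve by a variant of Xiao's method \cite{Xi}, which uses log canonical pairs in the spirit of \cite{CCJ}. The same bound holds there unless the fibers have $K^2=2$ and $p_g=q=1$. For these fibers the constant $35/8$ comes from the local monodromy of genus two curves.

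The fibers of our examples are surfaces found by Mistretta and Polizzi \cite{MP}. We move them in a family with constant periods, by the mechanism known from the quaternion origami \cite{HS}.

\section{Preliminaries and notations}

We work over $\bC$. Throughout, $X$ is a minimal threefold of general type: it is projective, $\bQ$-factorial and terminal, and $K_X$ is nef and big. We fix a resolution $\pi\colon Y\to X$, which we blow up further whenever convenient, and put
$$K=\pi^*K_X,\qquad v=K_X^3,\qquad h=h^{2,0}(X)=h^0(Y,\Omega_Y^2).$$
A fibration is a surjective morphism with connected fibers. By the negativity lemma, if $N$ is nef and $K_Y-N$ is pseudo-effective, then $K-N$ is pseudo-effective.

We need two positivity results. The first is the semistability of $T_Y$ with respect to $K$, rewritten using $\Omega^2_Y=T_Y\otimes K_Y$.

\begin{thm}[Enoki \cite{En}]\label{enoki}
Every subsheaf $\cE\subset\Omega_Y^2$ of rank $r$ satisfies $c_1(\cE).K^2\leq\frac23rv$.
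\end{thm}

\begin{thm}[Campana \cite{Ca}, Fujino {\cite[Theorem 1.1]{Fu}}]\label{semipos}
Let $(Y,\Delta)$ be a projective log canonical pair and $f\colon Y\to B$ a fibration onto a smooth curve. Then $f_*\cO_Y(m(K_{Y/B}+\Delta))$ is nef for all sufficiently divisible $m>0$.
\end{thm}

\begin{lem}\label{moduli}
Let $Y\to Z$ be a fibration onto a smooth projective curve or surface. After blowing up $Y$, we have $K_{Y/Z}=\Psi+R$, where $\Psi$ is a nef $\bQ$-divisor and $R\geq0$, with the following properties.
\begin{enumerate}
\item On a general fiber, $\Psi$ is the pull-back of the canonical class of the minimal model.
\item If a prime divisor $\Sigma$ dominates a prime divisor of $Z$ and has multiplicity $n$ in its pull-back, then $\mult_\Sigma R\geq n-1$.
\end{enumerate}
\end{lem}

\begin{proof}
We take for $\Psi$ the relative canonical class of the stable reduction. If $\dim Z=2$, it is the pull-back of the nef class $\psi$ under $Y\dashrightarrow\overline M_{g,1}$. If $\dim Z=1$, take a Galois semistable base change $Z'\to Z$ and the relative canonical model $X'\to Z'$. The class $K_{X'/Z'}$ is nef by Theorem \ref{semipos}. It descends to the quotient of $X'$ by the Galois group, which is birational to $Y$. In both cases we blow up $Y$ so that the map is a morphism, and (1) holds.

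Stable models commute with base change and have canonical total spaces. For (2), make a local base change $Z'\to Z$, with ramification index divisible by $n$, over which the stable model exists. The normalized pull-back $Y'$ is smooth over $Z'$ at the generic points above $\Sigma$, and there $K_{Y/Z}-(n-1)\Sigma$ pulls back to $K_{Y'/Z'}\geq\Psi$. This proves (2). The coefficients of $R$ along horizontal divisors are nonnegative by (1). If $\Sigma$ maps to a point of a surface $Z$, blow up $Z$ until $\Sigma$ dominates a curve. This only increases $K_Z$, so (2) gives $\mult_\Sigma R\geq0$.
\end{proof}

\begin{lem}\label{surfaces}
Let $T$ be a minimal surface of general type, with $\kappa=K_T^2$ and irregularity $q$. If $\kappa<3q$, then $T$ appears in Table \ref{ta:1}. Moreover $p_g(T)+q\leq3\kappa$ in all cases.
\end{lem}

{\small
\begin{table}[H]
\begin{center}
\begin{tabular}{|>{$}c<{$}|l|}
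\hline
(q,\kappa)&structure of $T$ used below\\ \hline
(1,2)&$p_g=1$, and the Albanese fibers have genus $2$\\
(2,4)&the canonical model is a double cover of an abelian surface\\
(3,6)&symmetric square of a curve of genus $3$\\
(4,8)&product of two curves of genus $2$\\
(2,5),\ (3,8),\ (4,11)&none\\ \hline
\end{tabular}
\caption{}\label{ta:1}
\end{center}
\end{table}}

\begin{proof}
If $q>0$, then $\kappa\geq2p_g\geq2q$ by Debarre \cite{De}. Together with Noether's inequality this gives the last assertion. By \cite[Theorem 1.1]{CMP}, if $q>0$ and $\kappa=2p_g$, then either $q=1$ and the Albanese fibers have genus $2$, or $T$ is as in rows two to four. By Beauville's appendix to \cite{De}, $p_g\geq2q-3$ unless $T$ is a product with a curve of genus $2$, in which case $\kappa=8(q-3)$. So for $q\geq4$ we have $\kappa=8(q-3)$ or $\kappa\geq4q-5$, which leaves $(4,8)$ and $(4,11)$. Finally $(3,7)$ would have $p_g=q=3$, and this is excluded by \cite{HP,Pi}.
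\end{proof}

A minimal surface of general type fibered over a curve of genus $c$ has $\kappa\geq8(c-1)$ by Arakelov's inequality. So the Castelnuovo--de Franchis theorem gives the following, for linearly independent one-forms $\alpha_1,\dots,\alpha_c$:
\begin{equation}\label{cdf}
\text{if }\ \alpha_1\wedge\alpha_2=\dots=\alpha_1\wedge\alpha_c=0,\ \text{ then }\ \kappa\geq8(c-1).
\end{equation}

\subsection{Base loci at a very general point}

For $x\in Y$ and a positive integer $t$, let $\bB_t(x)$ be the intersection of the supports of all effective $D\sim_\bQ K$ with $\mult_xD>t$. The next lemma is essentially contained in \cite{EKL,HK,AI}.

\begin{lem}\label{diff}
Let $x$ be very general and let $Z$ be a component of $\bB_t(x)$ through $x$.
\begin{enumerate}
\item Every effective $D\sim_\bQ K$ satisfies $\mult_ZD\geq\mult_xD-t$.
\item If $\dim Z=\dim_x\bB_{2t}(x)=d\in\{1,2\}$, then $Z$ is the only $d$-dimensional component of $\bB_t(x)$ through $x$, and it is a general fiber of a rational fibration of $Y$.
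\end{enumerate}
\end{lem}

\begin{proof}
For very general $x$, the sets $\bB_t(x)$ are the fibers of a closed subset of $Y\times Y$. A component $\mathcal Z$ of it containing $\{x\}\times Z$ contains the diagonal, so it dominates both factors. Extend a section $s$ defining $mD$ to a family $s_{x'}$ with $\ord_{x'}s_{x'}\geq\ord_xs$. The derivatives with respect to $x'$ of order less than $\ord_xs-mt$ vanish on $\mathcal Z$. As $\mathcal Z$ dominates the second factor, these derivatives compute the multiplicity along $\mathcal Z$ (cf. \cite[Section 2]{EKL}). This proves (1).

Let $y\in Z$ be very general. It is also a very general point of $Y$, and $\bB_t(y)\subset\bB_{2t}(x)$ by (1). Near $y$ the set $\bB_{2t}(x)$ equals $Z$. Hence $Z$ is the only $d$-dimensional component of $\bB_t(y)$ through $y$. So such a component $Z_x$ is unique for very general $x$, and the rational map $x\mapsto[Z_x]$ has general fiber $Z_x$.
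\end{proof}

\begin{defn}
Put $A=10^4$. A \emph{large pencil} on $X$ is a fibration $f\colon Y\to B$ from some resolution onto a curve, with general fiber $T$, such that $K_Y-AT$ is pseudo-effective.
\end{defn}

\begin{prop}\label{dichotomy}
Suppose that $v\geq10^{14}$ and that $X$ has no large pencil. Then one of the following holds for very general $x\in Y$.
\begin{enumerate}
\item[(a)] Every curve $\Gamma$ through $x$ satisfies $K.\Gamma\geq50\mult_x\Gamma$.
\item[(b)] After blowing up, there is a fibration $\varphi\colon Y\to S$ onto a smooth surface whose fiber $C\ni x$ has genus $g\geq2$, and $\xi=K.C$ satisfies
$$\xi<50,\qquad \xi\leq2g-2\leq1.001\,\xi.$$
For every curve $\Gamma\neq C$ through $x$ there is an effective $D\sim_\bQ K$ with $\mult_xD>A$ that does not contain $\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
As $v>(4A)^3$, there is an effective $D\sim_\bQ K$ with $\mult_xD>4A$. So $\bB_{4A}(x)\neq Y$. If $\bB_{2A}(x)$ contained a surface through $x$, then by Lemma \ref{diff} this surface would be a fiber of a fibration and would occur in $D$ with multiplicity at least $2A$. That would be a large pencil. Hence $\dim_x\bB_{2A}(x)\leq1$.

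Suppose that a curve $C$ violates (a). Then $C\subset\bB_{50}(x)$. By Lemma \ref{diff}(2), $C$ is a general fiber of a fibration and is the only curve of $\bB_A(x)$ through $x$. In particular $C$ is smooth at $x$, so $\xi<50$. Also $\xi\leq K_Y.C=2g-2$.

The divisors defining $\bB_A(x)$ have multiplicity greater than $A-50$ along $C$, and near the generic point of $C$ their common zero set is $C$. A combination of general such divisors therefore gives $\Theta\sim_\bQ\delta K_X$, with $\delta\leq2/(A-50)$, having $\pi(C)$ as a log canonical center. After tie breaking, we may assume that this center is exceptional and that $\delta<10^{-3}$. Subadjunction \cite[Theorem 8.6.1]{Ko} gives $(1+\delta)\xi\geq2g-2$.
\end{proof}

\section{Threefolds without a large pencil}

In this section we prove that $h<\frac5{22}v$ in both cases of Proposition \ref{dichotomy}.

Fix algebraically independent rational functions $u_1,u_2,u_3$ on $Y$ and an integer $e\geq1$. At a general point $y$, the functions $x_i=u_i-u_i(y)$ are local coordinates. Let $w_y$ be the monomial valuation with weights $(1,1,e)$. For a two-form $\omega$, let $w_y(\omega)$ be the smallest value of $w_y$ on its coefficients. The corresponding weighted blow-up has exceptional divisor $E_y$ with $E_y^3=1/e$. For a curve $\Gamma$ with proper transform $\Gamma'$, put $m_y(\Gamma)=E_y.\Gamma'$.

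\begin{prop}\label{vanishing}
Let $\epsilon>0$ be such that $K.\Gamma\geq\epsilon\,m_y(\Gamma)$ for every curve $\Gamma$ through a very general point $y$. Suppose that $N=\lceil ev/\epsilon^3\rceil-7$ is positive, and let $k$ be an integer with
$$k>\frac23\,\epsilon\Big(1+\frac7N\Big)+2.$$
If $y_1,\dots,y_N$ are very general, then no nonzero $\omega\in H^0(Y,\Omega^2_Y)$ satisfies $w_{y_i}(\omega)\geq k$ for all $i$.
\end{prop}

\begin{proof}
We first show that $K-\epsilon\sum E_{y_i}$ is nef on the blow-up, following \cite{Ku}. It suffices to consider a curve $\Gamma$ passing through exactly $j\geq2$ of the points, say $y_1,\dots,y_j$, with $m_{y_1}(\Gamma)$ the smallest of the $m_{y_i}(\Gamma)$. Put $a=j\epsilon/(j-1)$. Then
$$(j-1)a^3\leq(j+6)\epsilon^3<ev,$$
so there is an effective $D\sim_\bQ K$ with $w_{y_i}(D)\geq a$ for $2\leq i\leq j$. As $y_1$ is very general, we can choose $D$ not to contain $y_1$. Then
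$$K.\Gamma\geq a\sum_{i=2}^jm_{y_i}(\Gamma)\geq\epsilon\sum_{i=1}^jm_{y_i}(\Gamma).$$

For $\mathbf y=(y_1,\dots,y_N)$, let $V_{\mathbf y}(l)$ be the space of two-forms with $w_{y_i}\geq l$ for all $i$. For general $\mathbf y$ these spaces form a vector bundle, and $V_{\mathbf y}(l)$ generates a subsheaf of $\Omega^2_Y$ of constant rank $r(l)\leq3$. Suppose that $r(k)\geq1$. Then $r(l)=r(l-1)=r\geq1$ for some $l\in\{k,k-1,k-2\}$. Let $\cE_{\mathbf y}$ be the saturation of the subsheaf generated by $V_{\mathbf y}(l)$.

Move the points $y_i$ while keeping each $u_3(y_i)$ fixed. A first derivative of a family $\omega_{\mathbf y}\in V_{\mathbf y}(l)$ in such a direction lies in $V_{\mathbf y}(l-1)$, because $x_1$ and $x_2$ have weight one. It is therefore a section of $\cE_{\mathbf y}$. Hence $\cE_{\mathbf y}=\cE$ stays constant during this motion. Each $y_i$ sweeps out a germ of a surface, while $\cE$ is a subbundle outside a set of dimension at most one. So we may assume that $\mathbf y$ is very general and that $\cE$ is a subbundle at every $y_i$.

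The wedge of $r$ general elements of $V_{\mathbf y}(l)$ defines a divisor $D\in|\det\cE|$ with $w_{y_i}(D)\geq rl$. Intersecting $D-rl\sum E_{y_i}$ with $(K-\epsilon\sum E_{y_i})^2$ and using Theorem \ref{enoki}, we get
$$\frac{rlN\epsilon^2}{e}\leq D.K^2\leq\frac23rv.$$
As $ev\leq(N+7)\epsilon^3$, this gives $k-2\leq l\leq\frac23\epsilon(1+7/N)$, a contradiction.
\end{proof}

\begin{prop}\label{nopencil}
If $v\geq10^{14}$ and $X$ has no large pencil, then $h<\frac5{22}v$.
\end{prop}

\begin{proof}
Suppose first that Proposition \ref{dichotomy}(a) holds. Apply Proposition \ref{vanishing} with $e=1$, $\epsilon=50$ and $k=36$. Each point imposes at most $3\binom{38}{3}=25308$ conditions. So $h\leq25308\,v/50^3<0.21\,v$.

Suppose now that (b) holds. Take $u_1,u_2$ to be pulled back from $S$, and put
$$e=\lfloor A/\xi\rfloor,\qquad\epsilon=e\xi,\qquad k=\lfloor2\epsilon/3\rfloor+6.$$
Thus $9950<\epsilon\leq A$. The fiber $C\ni y$ has $m_y(C)=1/e$, so $K.C=\epsilon\,m_y(C)$. For any other curve $\Gamma\ni y$, the divisor in (b) has $w_y(D)>A$, so $K.\Gamma\geq A\,m_y(\Gamma)$. Moreover $ev/\epsilon^3=v/(\xi\epsilon^2)>2\cdot10^4$, so that $\frac23\epsilon\cdot\frac7N<3$. Hence Proposition \ref{vanishing} applies. Put
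\begin{equation}\label{nu}
\nu=\frac{N(k+2)^2}{2}\leq\frac{2v}{9\xi}\Big(1+\frac{12}\epsilon\Big)^2\leq\frac{1.004\,v}{9(g-1)}.
\end{equation}

We count the conditions for a global two-form to vanish to order $k$ along $C$, which implies $w_y\geq k$. Let $V_j$ be the space of those vanishing to order at least $j$ along $C$, and let $\mathcal P_j$ be the space of homogeneous polynomials of degree $j$ in $x_1,x_2$. Then $V_j/V_{j+1}$ embeds in $\mathcal P_j\otimes H^0(C,\Omega^2_Y|_C)$. Consider the exact sequence
\begin{equation}\label{seq}
0\to\cO_C\,dx_1\wedge dx_2\to\Omega^2_Y|_C\to\omega_C\,dx_1\oplus\omega_C\,dx_2\to0.
\end{equation}
The left term contributes at most $j+1$ dimensions. Write $\omega\in V_j$ locally as $c_0\,dx_1\wedge dx_2+(c_1dx_1+c_2dx_2)\wedge dx_3$. Since $\omega$ is closed, $\partial_1c_2-\partial_2c_1=-\partial_3c_0$ vanishes to order $j$ along $C$. So the image of $\omega$ in the right term is closed in the variables $x_1,x_2$. It therefore equals $d\eta$ for some $\eta\in\mathcal P_{j+1}\otimes H^0(C,\omega_C)$. We conclude that
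$$\dim V_j/V_{j+1}\leq(j+1)+g(j+2).$$
Note that $\sum_{j<k}(j+2)\leq(k+2)^2/2$.

\medskip\noindent
{\bf Case 1.} $g\geq3$.

We have $h\leq(g+1)\nu\leq1.004\cdot\frac29v<\frac5{22}v$.

\medskip\noindent
{\bf Case 2.} $g=2$ and $\varphi$ is not isotrivial.

The connecting map of \eqref{seq} is the differential of the period map, so it is nonzero for general $C$. It imposes on $\eta\in\mathcal P_{j+1}^{\oplus2}$ a nonzero first order linear differential equation with constant coefficients. Such an operator maps onto $\mathcal P_j$, so its kernel has dimension $j+3$. Hence $\dim V_j/V_{j+1}\leq2(j+2)$, and $h\leq2\nu<\frac5{22}v$.

\medskip\noindent
{\bf Case 3.} $g=2$ and $\varphi$ is isotrivial.

Now $Y$ is birational to $(S'\times C)/G$, where $G\subset\Aut(C)$ and $S'$ is a smooth projective surface with $S'/G$ birational to $S$. Thus
$$H^0(Y,\Omega^2_Y)=H^0(S,\Omega^2_S)\oplus V',\qquad V'=\big(H^0(\Omega^1_{S'})\otimes H^0(\Omega^1_C)\big)^G.$$
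Take $u_3$ to be pulled back from $C/G$. Near $y$, an element of $V'$ is $\beta_1\wedge\alpha_1+\beta_2\wedge\alpha_2$. Here $\beta_1,\beta_2$ are closed one-forms in $x_1,x_2$, and $\alpha_1,\alpha_2$ is a basis of $H^0(\Omega^1_C)$ such that $\alpha_2$ vanishes at $x_3=0$. For $w_y\geq k$ it suffices that $\beta_1$ vanish to order $k$ and $\beta_2$ to order $k-e$. Since $\epsilon/2\leq e\leq0.51\,\epsilon$, we have $e<k$ and $k+2-e\leq(k+2)/3$. So $\dim V'\leq\frac{10}9\nu<v/8$.

It remains to bound $p_g(S)$. By Lemma \ref{moduli}, $K_Y\geq\Psi+\varphi^*K_S$. If $S$ is of general type and $P$ is the positive part of $K_S$, then
$$v\geq(\Psi+\varphi^*P)^3\geq6P^2\geq12(p_g(S)-2).$$
Otherwise $p_g(S)\leq A$, for if not, the elliptic pencil of $S$ would give a large pencil. Therefore $h\leq v/8+v/12+2<\frac5{22}v$.
\end{proof}

\section{Threefolds with a large pencil}

In this section $f\colon Y\to B$ is a large pencil with very general fiber $T$. Let $K_0$ be the pull-back to $T$ of the canonical class of its minimal model. Put $\kappa=K_0^2$, $q=q(T)$ and $\hat v=1.001\,v$.

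Write $K_{Y/B}=\Psi+R$ as in Lemma \ref{moduli}. Both $K_Y+2T-\Psi$ and $K_Y-AT$ are pseudo-effective. Hence so are $K-\frac A{A+2}\Psi$ and $K-AT$, and we obtain
\begin{equation}\label{kappa}
\kappa\leq1.001\,K^2.T\leq\hat v/A.
\end{equation}
By \cite[Corollary 4.25]{LM}, the derivative of $t\mapsto\vol(K_{Y/B}+tT)$ in the big cone is three times the restricted volume on $T$. It is at most $3\kappa$, with equality for $t>0$ because $K_{Y/B}\geq\Psi$. Therefore
\begin{equation}\label{volrel}
v\geq\vol(K_{Y/B})+6(g(B)-1)\kappa,\qquad\vol(K_Y+2T)\leq v+6\kappa\leq\hat v.
\end{equation}

All our lower bounds for the volume come from the next lemma.

\begin{lem}\label{key}
Let $L=K_{Y/B}+cT$ with $c\in\bQ_{\geq0}$. Suppose that $L-\tau T\equiv N+R$, where $\tau\in\bQ_{\geq0}$, $N$ is a nef $\bQ$-divisor, and $R=\sum r_\Sigma\Sigma$ is an effective $\bQ$-divisor with simple normal crossing support. For $0\leq s\leq1$ put
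$$R_s=\sum\max\{0,\ sr_\Sigma-(1-s)\}\,\Sigma.$$
Then, with $P=N|_T$,
$$\vol(L)\geq3\tau\int_0^1\vol(K_T-R_s|_T)\,ds\geq\tau\,(\kappa+K_0.P+P^2).$$
\end{lem}

\begin{proof}
Let $H$ be an ample $\bQ$-divisor and let $s\in(0,1)$ be rational. The coefficients of $(sR-R_s)/(1-s)$ lie in $[0,1]$. Add to it a general effective $\bQ$-divisor in the ample class $cT+(sN+\frac12H)/(1-s)$. We get a log canonical pair $(Y,\Delta)$ with
$$L+H-s\tau T\equiv(1-s)(K_{Y/B}+\Delta)+R_s+\tfrac12H.$$
A nef bundle on $B$ becomes globally generated after a twist of degree $2g(B)$. So by Theorem \ref{semipos}, for divisible $m$ all sections of $m(K_T+\Delta|_T)$ extend to sections of $m(K_{Y/B}+\Delta)+2g(B)T$. Hence the restricted volume of $L+H-s\tau T$ on $T$ is at least
$$\vol\big((1-s)(K_T+\Delta|_T)\big)\geq\vol(K_T-R_s|_T).$$
Integrate using \cite[Corollary 4.25]{LM} and let $H$ tend to zero. This gives the first inequality. Next,
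\begin{equation}\label{fiberclass}
K_T-R_s|_T\equiv(1-s)K_T+sP+\sum\min\{sr_\Sigma,\,1-s\}\,\Sigma|_T.
\end{equation}
Its volume is at least $((1-s)K_0+sP)^2$, which gives the second inequality.
\end{proof}

The normal crossing hypothesis can always be arranged. Indeed, on a blow-up of $Y$ we replace $R$ by its pull-back plus the relative canonical divisor.

Let $\cE\subset\Omega^2_Y$ be the saturated subsheaf of rank two consisting of the forms that restrict to zero on general fibers. The cohomology class of the restriction of a global two-form to a smooth fiber is locally constant on $B$, so $h\leq h^0(\cE)+p_g(T)$.

Fix a smooth fiber $T_0$ and a local parameter $t$ at its image. A section of $\cE(-jT_0)$ has a leading term $t^jdt\wedge\alpha$ with $\alpha\in H^0(\Omega^1_{T_0})$. Starting from the largest $j$, choose a maximal collection
$$\omega_i\in H^0(\cE(-\mu_iT_0)),\qquad\mu_1\geq\dots\geq\mu_r\geq0,\qquad r\leq q,$$
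with linearly independent leading one-forms. At level $j$ the leading one-forms span at most $\#\{i:\mu_i\geq j\}$ dimensions. Put $\mu=\sum\mu_i$. Then, by Lemma \ref{surfaces},
\begin{equation}\label{hmu}
h\leq\mu+q+p_g(T)\leq\mu+3\kappa.
\end{equation}
The $\omega_i$ also define linearly independent one-forms $\alpha_1,\dots,\alpha_r$ on the general fiber $T$. Theorem \ref{enoki} and \eqref{kappa} give
\begin{equation}\label{mu1}
\mu_1\leq\frac{2\hat v}{3\kappa}.
\end{equation}

\begin{lem}\label{wedge}
Consider a collection of pairs $(i,j)$ with $\mu_i+\mu_j\geq2\tau$, where $2\tau\in\bZ_{\geq0}$, such that the $\alpha_i\wedge\alpha_j$ are not all zero. Let $M$ be the movable part of the linear system they span, made free by blowing up, and put $P=\frac12(K_0+M)$. Then $\hat v\geq\tau(\kappa+K_0.P+P^2)$. In particular,
\begin{equation}\label{pair}
\mu_i+\mu_j\leq\frac{8\hat v}{7\kappa}\qquad\text{whenever }\alpha_i\wedge\alpha_j\neq0.
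\end{equation}
\end{lem}

\begin{proof}
We have $2K_Y-\det\cE=K_{Y/B}-\sum(n_\Sigma-1)\Sigma$, where $\Sigma$ runs over the components of fibers and $n_\Sigma$ is the multiplicity. By Lemma \ref{moduli}, this is $\Psi$ plus an effective divisor. The $\omega_i\wedge\omega_j$ are sections of $\det\cE-2\tau T_0$. Let $M_Y$ be the free part of the system they span. Then
\begin{equation}\label{decomp}
K_Y-\tau T\equiv\tfrac12(\Psi+M_Y)+R,
\end{equation}
where $R$ is effective and contains half of the fixed part. Apply Lemma \ref{key} to $L=K_Y+2T$, with $2T$ added to the nef part, and use \eqref{volrel}.
\end{proof}

\begin{prop}\label{generalfiber}
If $(q,\kappa)\neq(1,2)$, then $h<\frac5{22}v$.
\end{prop}

\begin{proof}
It suffices to prove $\mu\leq\frac{19}{84}\hat v$. Indeed, \eqref{kappa} and \eqref{hmu} then give $h<0.2268\,v<\frac5{22}v$.

If $\kappa\geq3r$, then $\mu\leq\frac29\hat v$ by \eqref{mu1}. So assume $\kappa<3r$. Then the minimal model of $T$ is in Table \ref{ta:1}. Moreover $r=q$, except that $r=3$ is possible when $(q,\kappa)=(4,8)$.

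\medskip\noindent
{\bf Case 1.} $(q,\kappa)=(3,8)$ or $(4,11)$.

By \eqref{cdf}, $\alpha_1\wedge\alpha_2$ or $\alpha_1\wedge\alpha_3$ is nonzero. So $\mu_1+\mu_3\leq8\hat v/(7\kappa)$. For $(3,8)$ we add \eqref{mu1} and get $\mu\leq(\frac17+\frac1{12})\hat v=\frac{19}{84}\hat v$. For $(4,11)$ we get $\mu\leq2(\mu_1+\mu_3)\leq\frac{16}{77}\hat v$.

\medskip\noindent
{\bf Case 2.} $(q,\kappa)=(4,8)$.

If $r=3$, argue as for $(3,8)$. Let $r=4$. If $\alpha_1\wedge\alpha_2\neq0$, then $\mu_1+\mu_2\leq\hat v/7$. All the wedges together span the free system $|K_0|$, so Lemma \ref{wedge} with $P=K_0$ gives $\mu_3+\mu_4\leq\hat v/12$.

If $\alpha_1\wedge\alpha_2=0$, then $\alpha_1,\alpha_2$ come from one factor of the product. Then $\alpha_1\wedge\alpha_3\neq0$, and the wedges with $i\leq2<j$ span $|K_0|$. So $\mu_1+\mu_3\leq\hat v/7$ and $\mu_2+\mu_4\leq\hat v/12$. Either way $\mu\leq\frac{19}{84}\hat v$.

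\medskip\noindent
{\bf Case 3.} $(q,\kappa)=(3,6)$.

The three wedges span the canonical system of the symmetric square. This system is free if the curve is not hyperelliptic. Otherwise it is a free system plus the $(-2)$-curve given by the $g^1_2$. Thus $K_0.M=6$ and $M^2\geq4$, so that $\kappa+K_0.P+P^2\geq\frac{35}2$. By Lemma \ref{wedge}, $\mu_2+\mu_3\leq\frac4{35}\hat v$. Hence $\mu\leq(\frac19+\frac4{35})\hat v<\frac{19}{84}\hat v$.

\medskip\noindent
{\bf Case 4.} $(q,\kappa)=(2,4)$ or $(2,5)$.

By \eqref{cdf}, $\alpha_1\wedge\alpha_2\neq0$. We use \eqref{decomp} with $\tau=\mu/2$ and $M_Y=0$, and we may assume that $R$ has simple normal crossing support. Let $\Gamma$ be the reduced sum of the nonrational components of the divisor of $\alpha_1\wedge\alpha_2$. Then $R|_T\geq\frac12\Gamma$. Put $\rho=K_0.\Gamma$.

The Albanese map of $T$ is generically finite. Since $T$ is of general type, purity shows that it is ramified along a curve that it does not contract. So $\rho\geq1$. If $\kappa=4$, the ramification divisor of the double cover is reduced and has no rational component, so $\rho=4$.

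Let $Q\geq K_0$ be the positive part of $K_T+\Gamma$. The negative part is at most $K_T-K_0+\Gamma$. It consists of rational curves, because the log minimal model program contracts it. So it is orthogonal to $K_0$, and $Q^2\geq Q.K_0=\kappa+\rho$. Put $c=\min\{s/2,1-s\}$. By \eqref{fiberclass},
\begin{align*}
\vol(K_T-R_s|_T)&\geq\big((1-\tfrac s2-c)K_0+cQ\big)^2\\
&\geq(1-\tfrac s2)^2\kappa+c(2-s-c)\rho.
\end{align*}
Now Lemma \ref{key} gives $\hat v\geq\frac\mu2\big(\frac74\kappa+\frac{11}{18}\rho\big)$. The bracket exceeds $9$ for both values of $\kappa$. So $\mu\leq\frac29\hat v$.
\end{proof}

Assume from now on that $(q,\kappa)=(1,2)$. The relative Albanese map factors $f$ as $Y\xrightarrow{\varphi}S\to B$, where $S$ is a smooth elliptic surface. Its restriction $T\to E$ is a fibration of genus two over an elliptic curve. The direct image $\cV$ of $\omega_T$ on $E$ has rank two and degree $\chi(\cO_T)=1$.

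Let $t$ be a local parameter at $x\in E$. Diagonalizing the Galois action on the Hodge bundle of the stable reduction, we find a local basis $e_1,e_2$ of $\cV$ and rational numbers $0\leq a_x\leq b_x<1$ such that $t^{a_x}e_1$ and $t^{b_x}e_2$ form a basis of that Hodge bundle. The four numbers $\exp(\pm2\pi ia_x)$, $\exp(\pm2\pi ib_x)$ are the eigenvalues of the local monodromy, which lies in $\mathrm{Sp}_4(\bZ)$. The Hodge class of a stable family has nonnegative degree, and has degree zero only if the family is isotrivial. Hence
\begin{equation}\label{weights}
\sum_x(a_x+b_x)\leq1,\quad\text{with equality only if $T\to E$ is isotrivial.}
\end{equation}

\begin{lem}\label{thirteen}
The number $\theta=\sum_x(a_x^2+a_xb_x+b_x^2)$ is at most $\frac{13}{16}$. If equality holds, then the smooth fibers of $T\to E$ are isomorphic to the Bolza curve.
\end{lem}

\begin{proof}
Let $(a,b)=(a_x,b_x)$ with $b$ maximal. If $b<\frac14$, then $\theta\leq\frac32b\sum(a_x+b_x)<\frac38$. In general \eqref{weights} gives
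$$\theta\leq a^2+ab+b^2+(1-a-b)^2.$$
The right side is strictly convex in $a\in[0,1-b]$, so it is at most $1-b(1-b)$. For $\frac14\leq b\leq\frac34$ we get $\theta\leq\frac{13}{16}$, with equality only if $(a,b)=(\frac14,\frac34)$.

Let $b>\frac34$. Since $\exp(2\pi ib)$ has degree at most four over $\bQ$, we have $b=1-1/n$ with $n\in\{5,6,8,10,12\}$. If $n\neq6$, the eigenvalues are the four distinct primitive $n$-th roots of unity, contradicting $a\leq1/n$. So $b=\frac56$ and $a\in\{0,\frac16\}$. If $a=0$, then $\theta\leq\frac{26}{36}<\frac{13}{16}$.

It remains to examine $(\frac16,\frac56)$ and $(\frac14,\frac34)$. Here $a+b=1$, so the fibration is isotrivial, with fiber $C$ say, and has only one nontrivial local monodromy $\gamma\in\Aut(C)$. Thus $T$ is birational to $(E'\times C)/G$, where $G\subset\Aut(C)$ and $E'\to E$ is a $G$-cover branched at one point.

In the first case $\gamma$ has order $6$. By the Lefschetz formula, $\gamma$ has no fixed point and $\gamma^2$ has four. So $(E'\times C)/G$ has $K^2=2\cdot2\cdot\frac56$, and its singularities are nodes and two quotient points of order three. Its minimal resolution has $K^2\geq\frac{10}3-\frac23>2$, which contradicts $\kappa=2$.

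In the second case $\gamma$ has order $4$, and it is a commutator because there is only one branch point. So the derived group of $\Aut(C)$ modulo the hyperelliptic involution has even order. The reduced automorphism groups in genus two are $1$, $\bZ/2$, $\bZ/5$, $(\bZ/2)^2$, $S_3$, $S_3\times\bZ/2$ and $S_4$. Only $S_4$ qualifies, and it occurs only for the Bolza curve.
\end{proof}

\begin{prop}\label{special}
If $(q,\kappa)=(1,2)$, then $v\geq\frac{35}8h-12$. If equality holds, then $B\cong\bP^1$ and the general fiber of $\varphi$ is the Bolza curve.
\end{prop}

\begin{proof}
Put $\lambda=\chi(\cO_S)\geq0$. By the canonical bundle formula, $K_{S/B}-\lambda E$ is numerically equivalent to an effective vertical divisor. Applying Lemma \ref{moduli} to $\varphi$, we get
$$K_{Y/B}-\lambda T\equiv\Psi_\varphi+R,$$
whose restriction to $T$ is the decomposition of $K_{T/E}=K_T$ given by stable reduction. We estimate the integrand in Lemma \ref{key}.

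Fix a rational $s\in(0,1)$ and a divisible $m$. Let $W_m\subset H^0(E,\mathrm{Sym}^m\cV)$ be the subspace defined by the following conditions: at each $x\in E$, and for $k+l=m$, the coefficient of $e_1^ke_2^l$ vanishes to order at least $ka_x+lb_x-m(1-s)$. We claim that
\begin{equation}\label{incl}
W_m\subset H^0\big(T,m(K_T-R_s|_T)\big).
\end{equation}
Let $\Sigma$ be a component of multiplicity $n$ of the fiber over $x$, and let $r_\Sigma\geq n-1$ be its coefficient in $R|_T$. Since $t^{a_x}e_1$ and $t^{b_x}e_2$ are sections of $\Psi_\varphi$ after base change, we have $\ord_\Sigma e_1\geq r_\Sigma-na_x$ and $\ord_\Sigma e_2\geq r_\Sigma-nb_x$. So each permitted monomial $t^je_1^ke_2^l$ has order along $\Sigma$ at least
$$m\big(r_\Sigma-n(1-s)\big)\geq m\big(sr_\Sigma-(1-s)\big).$$
Its order is also nonnegative. As $R|_T$ is supported in fibers, \eqref{incl} follows.

For $z\in[0,1]$ put $\ell_x(z)=za_x+(1-z)b_x$. Riemann--Roch on $E$ gives
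$$\dim W_m\geq m^2\Big(\frac12-\sum_x\int_0^1\max\{0,\ell_x(z)-1+s\}\,dz\Big)-O(m).$$
Ratios of elements of $W_m$ are invariant under the hyperelliptic involution. Choose two sections $s_0,s_1$ of a fixed ample line bundle on $T$ whose ratio is not invariant. Then the sum $s_0W_m+s_1W_m$ is direct. Therefore
$$\vol(K_T-R_s|_T)\geq2-4\sum_x\int_0^1\max\{0,\ell_x(z)-1+s\}\,dz.$$
The integral of the right side over $s\in[0,1]$ is $2-2\sum_x\int_0^1\ell_x(z)^2dz=2-\frac23\theta$. By Lemmas \ref{key} and \ref{thirteen} and by \eqref{volrel},
\begin{equation}\label{final}
v\geq(6-2\theta)\lambda+12g(B)-12\geq\frac{35}8\lambda+12g(B)-12.
\end{equation}

Since $q=1$, every section of $\cE$ is the pull-back of a two-form on $S$. So $h\leq p_g(S)+1=\lambda+q(S)$. Moreover $q(S)\leq g(B)+1$, and $q(S)=g(B)$ if $\lambda>0$. If $g(B)\geq1$, then $12g(B)>\frac{35}8q(S)$, and \eqref{final} gives the strict inequality. If $g(B)=\lambda=0$, then $h\leq1$ and the strict inequality is trivial. If $g(B)=0$ and $\lambda>0$, then $h\leq\lambda$, and \eqref{final} gives the inequality. Equality then forces $\theta=\frac{13}{16}$.
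\end{proof}

We have $\frac{22}5>\frac{35}8$ and $\chi(\cO_X)\leq1+h$. So Propositions \ref{nopencil}, \ref{generalfiber} and \ref{special} together prove the following theorem.

\begin{thm}\label{main}
Let $X$ be a minimal threefold of general type with $K_X^3\geq10^{14}$. Then
$$K_X^3\geq\frac{35}8h^{2,0}(X)-12\qquad\text{and}\qquad35\chi(\cO_X)\leq8K_X^3+131.$$
If $K_X^3\leq\frac{22}5h^{2,0}(X)$, then $X$ is birationally fibered over a curve by surfaces whose minimal models have $K^2=2$ and $p_g=q=1$. If equality holds in either displayed inequality, then this curve is $\bP^1$, and the smooth Albanese fibers of these surfaces are isomorphic to the Bolza curve.
\end{thm}

Threefolds of general type with bounded volume are birationally bounded \cite{HM,Ta}, so they have bounded $h^{2,0}$. This gives a statement for all volumes.

\begin{cor}
There is a constant $c$ such that every smooth projective threefold $Y$ of general type satisfies $\chi(\cO_Y)-1\leq h^{2,0}(Y)\leq\frac8{35}\vol(K_Y)+c$.
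\end{cor}

\begin{rem}\label{small}
The quotient of a product of three curves of genus two by the diagonal hyperelliptic involution has $K^3=24$, $h^{2,0}=12$ and $\chi(\cO)=13$. So both inequalities of Theorem \ref{main} can fail for small volume.
\end{rem}

\section{Threefolds attaining equality}

In this section we show that Theorem \ref{main} is sharp. Let $G=\mathrm{SL}_2(\mathbb F_3)$ be the binary tetrahedral group. Its derived group is the quaternion group $Q_8$, and we have $G/Q_8=\bZ/3$ and $G/\{\pm1\}=A_4$. The commutator of any generating pair of $G$ has order $4$.

\begin{lem}\label{cover}
For every $k\geq1$ there is a Weierstrass elliptic surface $S\to\bP^1$, with zero section $\sigma$ and $\chi(\cO_S)=4k$, and a $G$-cover $\tilde S\to S$, with the following properties.
\begin{enumerate}
\item The cover is branched only along $\sigma$, with index $4$, and at the singular points of $S$.
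\item $\tilde S$ is smooth, and $p\colon\tilde S\to\bP^1$ has connected, reduced, nodal fibers.
\item Above a singular point of $S$, the stabilizer is cyclic and acts with weights $(1,-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be an elliptic curve and fix a surjection $\chi\colon H_1(E,\bZ)\to\bZ/3$. There are $64$ lifts of $\chi$ to homomorphisms $\phi\colon\pi_1(E\setminus0)\to G$. Of these, $16$ have abelian image in $A_4$, and the other $48$ are surjective. The surjective ones form four conjugacy classes. In terms of the images of a pair of generators, these classes are $(\pm a,\pm b)$.

The family $y^2+xy+ty=x^3$ has singular fibers $I_3$, $I_1$ and $IV^*$, at $t=0$, $1/27$ and $\infty$. Its $3$-torsion section $(0,0)$ defines a monodromy invariant $\chi$. Invariance forces $\chi$ to vanish on the vanishing cycle of $I_1$. The two vanishing cycles generate $H_1$, since the monodromy at $\infty$ has trace $-1$. So $\chi$ is nonzero on the vanishing cycle of $I_3$.

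The four classes define a cover $H\to\bP^1$ of degree $4$. At a fiber $I_n$ its monodromy is $(a,b)\mapsto(a,ba^n)$, where $a$ is the image of the vanishing cycle.
\begin{itemize}
\item At $t=0$ we have $a^3=\pm1$. The two classes in which $a$ has order $3$ are fixed, and the two in which it has order $6$ are exchanged.
\item At $t=1/27$ the element $a$ has order $4$. The square of the monodromy is $(a,b)\mapsto(a,-b)$, which fixes no class. So the monodromy is a $4$-cycle.
\item At $t=\infty$ the monodromy is therefore nontrivial, and its order divides $3$. So it is a $3$-cycle.
\end{itemize}
By the Hurwitz formula, $H\cong\bP^1$. The family pulled back to $H$ has singular fibers $I_3$, $I_3$, $I_6$, $I_4$ and $IV^*$.

Pull back again by a cyclic cover $B=\bP^1\to H$ of degree $3k$, branched at the fiber $IV^*$ and at a smooth fiber. Let $S\to B$ be the minimal Weierstrass model. All its singular fibers have types $I_r$, with $\sum r=48k$. So $\chi(\cO_S)=4k$ and $\sigma^2=-4k$. By construction there is a surjection $\phi$ that sends each vanishing cycle of each fiber $I_r$ to an element of order exactly $r$.

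Choose a point $o\in B$ with smooth fiber, and trivialize the normal bundle of $\sigma$ over $B\setminus o$. Remove from $S$ the section $\sigma$, the singular fibers and the fiber over $o$. The fundamental group of the rest is the semidirect product of $\pi_1(E\setminus0)$ with a free group on meridians $\gamma_i$ of the singular fibers. Each $\gamma_i$ acts by the $r$-th power of a Dehn twist along a vanishing cycle, and so preserves $\phi$. We can thus extend $\phi$ by $\gamma_i\mapsto1$. A meridian of the fiber over $o$ is the product of $(\prod\gamma_i)^{-1}$ with the $(\pm4k)$-th power of a meridian of $\sigma$. The latter meridian maps to an element of order $4$, so the former maps to $1$. We obtain a normal $G$-cover satisfying (1).

A singular point of $S$ has the form $xy=t^r$. Its local fundamental group $\bZ/r$ is generated by the vanishing cycle, so it injects into $G$. The cover is therefore locally the smooth surface $x'y'=t$. This proves (2) and (3).
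\end{proof}

\begin{thm}\label{example}
For every $k\geq2$ there is a minimal threefold $X_k$ of general type with
$$K^3=\frac{35}2k-12,\qquad h^{2,0}=4k,\qquad p_g=q=0,\qquad\chi(\cO)=4k+1.$$
In particular, both inequalities in \eqref{mainineq} are equalities for $X_k$.
\end{thm}

\begin{proof}
Embed $G$ in $\mathrm{SL}_2(\bC)$ so that it preserves $x_0x_1(x_0^4-x_1^4)$. It then acts faithfully on the Bolza curve
$$C=\{y^2=x_0x_1(x_0^4-x_1^4)\}\subset\bP(1,1,3),$$
and $V=H^0(C,\omega_C)$ is the standard representation. An element of order $4$ has two fixed points on $C$. Both are Weierstrass points, and it rotates them by $i$ and $-i$.

The preimage of $\sigma$ in $\tilde S$ consists of six disjoint sections $\sigma_1,\dots,\sigma_6$ of $p$, with $\sigma_j^2=-k$. If $\Phi$ is a fiber of $p$, then
$$K_{\tilde S}\equiv(4k-2)\Phi+3\sum\sigma_j,\qquad K_{\tilde S}^2=90k-72,\qquad K_{\tilde S}.\sigma_j=k-2.$$
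Let $c_j\in C$ be the fixed point of the stabilizer of $\sigma_j$ at which the rotation agrees with the rotation normal to $\sigma_j$.

The diagonal action of $G$ on $\tilde S\times C$ is free in codimension one. Along the six curves $\sigma_j\times c_j$ the quotient has transversal type $\frac14(1,1)$. Its other singularities are curves of types $A_1$ and $A_3$, and points of type $\frac1r(1,-1,b)$. These are canonical.

Let $W\to\tilde S\times C$ be the blow-up of the six curves, with exceptional divisor $D$, and put $Z=W/G$. Along $D$ the stabilizers are generated by reflections of order $4$. So $Z$ is canonical, and $K_Z$ pulls back to
$$L=K_W-3D=K_{\tilde S}+K_C-2D.$$
Let $\Sigma_j\cong\sigma_j\times C$ be the proper transform of $\sigma_j\times C$. Then
$$L\equiv\Big((4k-2)\Phi+\sum\sigma_j+K_C\Big)+2\sum\Sigma_j.$$
The first term is nef. On $\Sigma_j$, the divisor $L$ has degree $k-2\geq0$ on the first factor and degree $0$ on the second. Hence $L$ is nef. Each blown-up curve has canonical degree $k-2$ and normal bundle of degree $-k$, so
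$$L^3=6(90k-72)-6\big(12(k-2)+8k\big)=420k-288.$$
Thus $K_Z^3=L^3/24=\frac{35}2k-12>0$. Let $X_k$ be a $\bQ$-factorial terminalization of $Z$.

The holomorphic forms on a resolution of $X_k$ are the invariant forms on $\tilde S\times C$. So $q(X_k)=q(S)+\dim V^G=0$. Put $\cL=(p_*\omega_{\tilde S/\bP^1}\otimes V)^G$. By the Leray spectral sequence and the isomorphism $H^0(\Omega^1_{\tilde S})\cong H^1(\omega_{\tilde S})$,
$$p_g(X_k)=h^0(\cL(-2)),\qquad h^{2,0}(X_k)=p_g(S)+h^1(\cL(-2)).$$
As $p_g(S)=4k-1$, it remains to prove that $\cL\cong\cO_{\bP^1}$.

Consider the local system $\mathbb W=(R^1p_*\bC\otimes V)^G$ over the locus of smooth fibers. An element of order $4$ has no invariants on $V$, so the fiber of $\mathbb W$ is $H^1(E\setminus0,V)$, of dimension two. Since $V\cong\overline V$, the Hodge piece $\mathbb W^{1,0}$ has rank one. The cup product and the symplectic form of $V$ together give a flat nondegenerate symmetric form on $\mathbb W$, for which $\mathbb W^{1,0}$ is isotropic. A nondegenerate quadratic plane has only two isotropic lines, so $\mathbb W^{1,0}$ is flat. The local monodromies are unipotent by Lemma \ref{cover}(2), hence trivial on $\mathbb W^{1,0}$. So $\mathbb W^{1,0}$ is constant, and its canonical extension $\cL$ is trivial.
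\end{proof}

\end{document}
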